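# Necessary and sufficient conditions for coverage by adaptive Bayesian credible sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study credible balls in the inverse signal-in-white-noise model when the regularity of a Gaussian prior is chosen by maximum marginal likelihood in an interval $[0,A]$, where $A=\infty$ is allowed. We give a condition on the true parameter that is necessary and sufficient for asymptotic coverage by the inflated balls. It is strictly weaker than the polished tail condition. For polished tail parameters we show that the optimal inflation factor is of the order $\sqrt{A\wedge\log n}$ as $A\to\infty$, and we find its leading constant when $A\ll\log n$. Inflation by the square root of the estimated regularity gives honest confidence sets of minimax size at every level of smoothness.

## 1. Introduction

A nonparametric credible set is usually computed after the smoothness of the prior has been fitted to the data. Its size then adapts to the true parameter, and so it cannot cover every true parameter [Low (1997), Robins and van der Vaart (2006)]. One would like to know which parameters are covered, and by how much the set has to be enlarged to cover them.

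Szabó, van der Vaart and van Zanten (2015a), hereafter SVZ, studied these questions for the priors $\bigotimes_iN(0,i^{-1-2\alpha})$, with $\alpha$ estimated by maximum marginal likelihood in $[0,A]$. They exhibited parameters that are not covered. Their main result, Theorem 3.6, is that balls inflated by a large constant cover *polished tail* parameters uniformly when $A$ is fixed. They also allow $A=A_n$ to grow up to a small multiple of $\sqrt{\log n}$, with an inflation factor that is exponential in $A_n$. The hierarchical Bayes analogue in Szabó, van der Vaart and van Zanten (2015b) has the same range and factor. This range excludes the choice $A=\log n$ made by Knapik et al. (2016) and by Koers, Szabó and van der Vaart (2024).

Much of the later work concerns other priors. Sniekers and van der Vaart (2015) estimate the scale of a Gaussian process of fixed regularity, and prove coverage under relaxations of the polished tail condition. Belitser (2017) constructs a different empirical Bayes posterior from truncated priors. Its credible balls have oracle size and cover under an excessive bias restriction, with constant inflation. Rousseau and Szabó (2020) show that sieve priors cover after inflation by $\sqrt{\log n}$, and that this factor can be necessary. Hadji and Szabó (2021) use logarithmic inflation for squared exponential priors. Nickl and Szabó (2016) determine how much self-similarity any adaptive confidence ball needs.

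In this paper we return to the procedure of SVZ and answer both questions. First, we characterize the parameters in $\ell^2$ that are covered. For finite $A$ and a parameter $\theta$ of positive Sobolev smoothness, the answer is simple. Some constant inflation gives coverage tending to one if and only if, uniformly in large $N$ and $a\in[0,A]$,
$$
\frac1N\sum_{i\le N}i^{1+2a}\theta_i^2\le1\qquad\text{implies}\qquad\sum_{i>N}\theta_i^2=O(N^{-2a}).
$$
Thus, whenever the first coordinates are no larger than one of the priors predicts, the tail must also be no larger than that prior predicts.

Second, we determine the inflation needed on a polished tail class, for every sequence $A_n\to\infty$. Its order is $\sqrt{A_n\wedge\log n}$. At the upper end of the range of SVZ, this replaces $e^{c\sqrt{\log n}}$ by $(\log n)^{1/4}$. Constant inflation is never enough when $A_n\to\infty$: it fails already for a single, fixed polished tail parameter. The reason is that for large $\alpha$ the marginal likelihood charges about $2\alpha$ per effective dimension, so that it tolerates a square bias of order $\alpha$ times the variance. Rousseau and Szabó (2020) identified this mechanism for sieve priors, where the charge is $\log n$.

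Like Sniekers and van der Vaart (2015), we compare values of the likelihood, where SVZ study its derivative. To control the noise we write shrinkage weights as mixtures of indicators, an idea familiar from ordered linear smoothers [Kneip (1994)].

Section 2 describes the setting and Section 3 contains the results. Sections 4–8 give the proofs, and Section 9 lists what remains open.

### 1.1. Notation

We write $\|\cdot\|$ for the $\ell^2$-norm and $T(y)=\sum_{i>y}\theta_i^2$ for real $y>0$. Hyperrectangles and Sobolev balls are denoted by
$$
\Theta^\beta(R)=\Big\{\theta:\sup_ii^{1+2\beta}\theta_i^2\le R\Big\},\qquad S^\beta(R)=\Big\{\theta:\sum_ii^{2\beta}\theta_i^2\le R\Big\}.
$$
The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\ll b_n$ if $a_n/b_n\to0$.

## 2. Statistical model and empirical Bayes procedure

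We observe
$$
X_i=\kappa_i\theta_i+n^{-1/2}Z_i,\qquad i=1,2,\ldots,
$$
where $\theta\in\ell^2$ and the $Z_i$ are independent and standard normal. The known constants $\kappa_i>0$ satisfy $C^{-2}i^{-2p}\le\kappa_i^2\le C^2i^{-2p}$, for some $p\ge0$ and $C\ge1$. Let $\underline\kappa$ and $\overline\kappa$ be the lower and upper limits of $i^{2p}\kappa_i^2$. They are equal in the direct problem and for the Volterra operator, for example.

For $\alpha\in[0,\infty]$ let $\Pi_\alpha=\bigotimes_iN(0,i^{-1-2\alpha})$, where $i^{-\infty}=1\{i=1\}$. Put
$$
\sigma_i=\frac1{\sqrt n\,\kappa_i},\qquad\lambda_i(\alpha)=\frac{i^{-1-2\alpha}}{\sigma_i^2},\qquad w_i(\alpha)=\frac{\lambda_i(\alpha)}{1+\lambda_i(\alpha)}.
$$
Under the posterior distribution the coordinates are independent and normal, with means $\hat\theta_{\alpha,i}=w_i(\alpha)X_i/\kappa_i$ and variances $\sigma_i^2w_i(\alpha)$. The marginal log-likelihood is
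$$
\ell_n(\alpha)=\frac12\sum_i\Big(w_i(\alpha)\,nX_i^2-\log\big(1+\lambda_i(\alpha)\big)\Big).
$$
It is almost surely continuous on $[0,\infty]$ (see Section 8). For given $A\in(0,\infty]$, let $\hat\alpha$ be any measurable maximizer of $\ell_n$ over $[0,A]$.

### 2.1. Convention on the first coordinate

The estimator $\hat\alpha$ does not depend on $X_1$. As in SVZ, all parameters considered below are therefore assumed to satisfy $\theta_1=0$.

## 3. Main results: Coverage, inflation and size

Fix $\gamma\in(0,1)$. For $\alpha>0$ let $r(\alpha)$ be the radius of the ball around $\hat\theta_\alpha$ that has posterior mass $1-\gamma$ under $\Pi_\alpha$, and set $r(0)=\infty$. We consider the sets
$$
\hat C_n(L)=\big\{\theta:\|\theta-\hat\theta_{\hat\alpha}\|\le Lr(\hat\alpha)\big\},\qquad
\tilde C_n(L)=\hat C_n\Big(L\sqrt{1+(\hat\alpha\wedge\log n)}\Big).
$$
The first is the credible ball of SVZ. Since $\hat C_n(L)\subset\tilde C_n(L)\subset\hat C_n(L\sqrt{1+A})$, the two families are interchangeable when $A$ is fixed and finite.

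For real $N\ge3$ and $a\ge0$ define
$$
e_i(N,a)=\frac{(i\wedge N)^{1+2a+2p}}{i^{2p}}\,\theta_i^2,\qquad
H(N,a)=\sup_{M\ge N}\frac{\log M}{M\log N}\sum_i\Big(1\wedge\frac Mi\Big)^{1+2p}e_i(N,a).
$$
For $i\le N$, the number $e_i$ is the ratio of $\theta_i^2$ to its variance under $\Pi_a$. For $i>N$ it is, up to constants, the signal-to-noise ratio at the sample size for which $\Pi_a$ has effective dimension $N$. A small value of $H(N,a)$ means that data of this size give no reason to prefer a rougher prior.

**Definition 3.1.** A set $\Theta\subset\ell^2$ is *extrapolable* if there exists $\varepsilon\in(0,1/3]$ such that, for all $\theta\in\Theta$, all $N\ge1/\varepsilon$ and all finite $a\in(0,A]$,
$$
H(N,a)\le\varepsilon(1+a)\qquad\text{implies}\qquad T(N)\le\varepsilon^{-1}(a+a^{-1})N^{-2a}.\tag{3.1}
$$

The following theorem is our main result. It applies in particular to $\Theta=\{\theta\}$, for every $\theta\in\ell^2$.

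**Theorem 3.2.** *Fix $A\in(0,\infty]$ and a bounded set $\Theta\subset\ell^2$. The following are equivalent.*

1. *For some $L$, $\ \inf_{\theta\in\Theta}P_\theta(\theta\in\tilde C_n(L))\to1$.*
2. *For some $L$, $\ \liminf_n\inf_{\theta\in\Theta}P_\theta(\theta\in\tilde C_n(L))>0$.*
3. *$\Theta$ is extrapolable.*

*If $A<\infty$, the same holds with $\hat C_n$ in place of $\tilde C_n$.*

For parameters of positive smoothness and finite $A$, the condition takes the form announced in the Introduction. It then does not depend on the degree of ill-posedness.

**Proposition 3.3.** *Let $A<\infty$ and $\Theta\subset S^\beta(R)$ for some $\beta,R>0$. Then $\Theta$ is extrapolable if and only if there exist $L_1,N_1$ such that, for all $\theta\in\Theta$, $N\ge N_1$ and $a\in[0,A]$,*
$$
\sum_{i\le N}i^{1+2a}\theta_i^2\le N\qquad\text{implies}\qquad T(N)\le L_1N^{-2a}.\tag{3.2}
$$

For $L_0\ge1$, $\rho\ge2$ and an integer $N_0\ge1$, the polished tail class $\Theta_{pt}$ of SVZ consists of all $\theta\in\ell^2$ such that
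$$
\sum_{i\ge m}\theta_i^2\le L_0\sum_{m\le i\le\rho m}\theta_i^2\qquad\text{for all integers }m\ge N_0.\tag{3.3}
$$
This class is extrapolable. Indeed, taking $m=\lfloor N\rfloor+1$ in (3.3) and $M=N$ in the definition of $H$ gives $T(N)\le L_0(2\rho)^{1+4p}N^{-2a}H(N,a)$. The next example shows that (3.3) is not necessary for coverage.

**Example 3.4.** Fix $0<\beta<A<\infty$, and put $k_j=2^{j^2}$ and $c_j=(j!)^{-3}$. Let $\theta_i^2=c_ji^{-1-2\beta}$ if $jk_j<i\le k_{j+1}$ for some $j\ge1$, and $\theta_i=0$ otherwise. This parameter lies in $\Theta^\beta(1)$ and in no hyperrectangle of higher order. It vanishes on $(k_j,jk_j]$, and hence violates (3.3) for every choice of constants.

Nevertheless it satisfies (3.2). Suppose that the first inequality in (3.2) holds, and let $j$ be large. If $2jk_j\le N\le k_{j+1}$, the terms with $N/2<i\le N$ give $c_jN^{2a-2\beta}\lesssim1$, whence $T(N)\lesssim N^{-2a}$. If $k_j\le N\le2jk_j$, the terms with $k_j/2<i\le k_j$ give $k_j^{2a-2\beta}\lesssim j/c_{j-1}$. This forces $a\le\beta+1$, and then
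$$
N^{2a}T(N)\lesssim c_j(jk_j)^{2a-2\beta}\lesssim j^3c_j/c_{j-1}=1.
$$

### 3.1. Polished tail sequences

On $\Theta_{pt}$ no bound on $\|\theta\|$ is needed, and the constant $L$ can be chosen independently of $A$.

**Theorem 3.5.** *There exists $K$, depending only on $C,p,\gamma$, such that the following holds. If $L^2\ge KL_0(\rho N_0)^{1+2p}$, then for all sufficiently large $n$ and all $A\in(0,\infty]$,*
$$
\inf_{\theta\in\Theta_{pt}}P_\theta\big(\theta\in\tilde C_n(L)\big)\ge1-e^{-\sqrt{\log n}}.
$$

In particular, $\hat C_n(L_n)$ is honest over $\Theta_{pt}$ if $L_n^2$ is a large multiple of $1+(A_n\wedge\log n)$. The next theorem shows that this order is optimal, and identifies the constant. Put
$$
\Lambda=2(1+2p)L_0\,\rho^{2p}(\rho-1),\qquad\omega=\overline\kappa/\underline\kappa.
$$
We exclude the degenerate case $L_0=1$, in which all elements of $\Theta_{pt}$ vanish beyond the index $\rho N_0$.

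**Theorem 3.6.** *Let $L_0>1$ and $A=A_n\to\infty$, where $A_n=\infty$ is allowed. Write $\pi_n=\inf_{\theta\in\Theta_{pt}}P_\theta(\theta\in\hat C_n(L_n))$.*

1. *If $L_n^2\ll A_n\wedge\log n$, then $\pi_n\to0$.*
2. *Suppose that $A_n\ll\log n$. Then $\pi_n\to1$ if $\liminf L_n^2/A_n>\omega\Lambda$, and $\pi_n\to0$ if $\limsup L_n^2/A_n<\Lambda/\omega$.*

Thus, if $i^p\kappa_i$ converges and $1\ll A_n\ll\log n$, the uniform coverage jumps from 0 to 1 at $L_n\sim\sqrt{\Lambda A_n}$.

The least favourable parameter in this theorem depends on $n$. For a fixed parameter, the critical order of $L_n^2$ is $A_n\wedge\sqrt{\log n}$.

**Theorem 3.7.** *Let $L_0>1$ and $A=A_n\to\infty$.*

1. *There exists $K'$ such that, if $L_n^2\ge K'(A_n\wedge\sqrt{\log n})$, then $P_\theta(\theta\in\hat C_n(L_n))\to1$ for every $\theta\in\Theta_{pt}$.*
2. *If $L_n^2\ll A_n\wedge\sqrt{\log n}$, then there exists $\theta\in\Theta_{pt}$ with $\liminf_nP_\theta(\theta\in\hat C_n(L_n))=0$.*

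For $A=\log n$ or $A=\infty$, the optimal deterministic inflation is therefore of order $(\log n)^{1/2}$ for uniform coverage, and $(\log n)^{1/4}$ for pointwise coverage.

### 3.2. Hyperrectangles and Sobolev balls

The data-driven inflation in $\tilde C_n(L)$ avoids these logarithmic factors on the usual smoothness classes.

**Proposition 3.8.** *Let $0<\beta<A\le\infty$. There exists $K$, depending only on $C,p,\gamma,\beta$, such that for every $R>0$ the radius of $\tilde C_n(L)$ is at most*
$$
KL\,R^{(1/2+p)/(1+2\beta+2p)}\,n^{-\beta/(1+2\beta+2p)}
$$
*with probability tending to one, uniformly over $\Theta^\beta(R)\cup S^\beta(R)$.*

This is the minimax order in both $n$ and $R$; see Sections 3.1 and 3.2 of SVZ. With $A=\infty$, the single set $\tilde C_n(L)$ is thus honest over $\Theta_{pt}$ and has minimax size for every $\beta>0$.

## 4. Proof of Theorem 3.2

We first derive inequalities for $\hat\alpha$ that hold for every $\theta\in\ell^2$. Throughout, $n$ is sufficiently large. Up to the end of the proof of Theorem 4.3, constants and $o$-terms depend only on $C,p,\gamma$, apart from the sequence $\alpha_n$ in Lemma 4.1. After that they may also depend on the fixed quantities in the statement being proved.

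Put $\mu_i=\theta_i/\sigma_i$ and $N^*=n^{1/(1+2p)}$. For real $N\ge3$ let
$$
s(N)=\frac{\log n}{\log N},\quad\alpha(N)=\frac{s(N)-1-2p}2,\quad\phi(N)=Ns(N),\quad v(N)=\frac{N^{1+2p}}n=N^{-2\alpha(N)}.
$$
The functions $\phi(N)$ and $s(N)v(N)=N^{2p}\phi(N)/n$ are increasing, and
$$
\sqrt t\,\phi(N)\lesssim\phi(tN)\le t\phi(N),\qquad t\ge1.\tag{4.1}
$$

The effective dimension of $\Pi_\alpha$ is $N_\alpha=3\vee n^{1/(1+2\alpha+2p)}$. It lies in $[3,N^*]$, and $\alpha(N_\alpha)=\alpha\wedge\alpha(3)$. We write $\hat N=N_{\hat\alpha}$ and $\hat s=s(\hat N)$, so that $\hat s\asymp1+(\hat\alpha\wedge\log n)$.

For $N=N_\alpha$ and $s=s(N)$ we have $\lambda_i(\alpha)\le C^2(N/i)^s$, and also $\lambda_i(\alpha)\ge C^{-2}(N/i)^s$ if $\alpha\le\alpha(3)$. Hence
$$
w_i(\alpha)\lesssim(1\wedge N/i)^s,\qquad1-w_i(\alpha)\gtrsim(1\wedge i/N)^s,\tag{4.2}
$$
and both relations hold with $\asymp$ if $\alpha\le\alpha(3)$.

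We decompose $\hat\theta_\alpha-\theta=W(\alpha)-B(\alpha)$, where $W_i(\alpha)=\sigma_iw_i(\alpha)Z_i$ and $B_i(\alpha)=(1-w_i(\alpha))\theta_i$. For $\alpha'<\alpha$ put
$$
\Delta_i=w_i(\alpha')-w_i(\alpha)=w_i(\alpha')\big(1-w_i(\alpha)\big)\big(1-i^{-2(\alpha-\alpha')}\big).\tag{4.3}
$$
Finally, with $g(\lambda)=\log(1+\lambda)-\lambda/(1+\lambda)$, define
$$
D(\alpha',\alpha)=\sum_i\Delta_i\mu_i^2,\qquad G(\alpha)=\sum_ig(\lambda_i(\alpha)).
$$
The following two lemmas are proved in Section 8.

**Lemma 4.1.** *The radius $r(\alpha)$ is nonincreasing. With $N=N_\alpha$, we have uniformly in $\alpha\in[0,\infty]$*
$$
G(\alpha)\asymp\phi(N),\qquad r(\alpha)^2\asymp(1+1/\alpha)v(N).
$$
*If $\alpha=\alpha_n$ satisfies $1\ll\alpha_n\ll\log n$, then $G(\alpha)\sim\phi(N)$ and*
$$
\frac{1-o(1)}{(1+2p)\overline\kappa}\le\frac{r(\alpha)^2}{v(N)}\le\frac{1+o(1)}{(1+2p)\underline\kappa}.
$$

**Lemma 4.2.** *For every $\theta\in\ell^2$ there is an event $\Omega_n$, of probability at least $1-e^{-\sqrt{\log n}}$, on which the following hold. For all $0\le\alpha'<\alpha\le\infty$,*
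$$
\big|2\ell_n(\alpha')-2\ell_n(\alpha)-D(\alpha',\alpha)+G(\alpha')-G(\alpha)\big|\lesssim\frac{D(\alpha',\alpha)+\phi(N_{\alpha'})}{(\log n)^{1/4}},\tag{4.4}
$$
*and for all $\alpha\in[0,\infty]$,*
$$
\|W(\alpha)\|^2\lesssim\Big(1+\frac{s(N_\alpha)}{\sqrt{\log n}}\Big)v(N_\alpha).\tag{4.5}
$$

All arguments in Sections 4–7 that involve the data are deterministic on $\Omega_n$. Put $h_i=1\wedge(\hat s\log i/\log\hat N)$. Then
$$
1-w_i(\hat\alpha)\lesssim h_i,\qquad i\ge2.\tag{4.6}
$$
Indeed, if $h_i<1$, then $2^{\hat s}\le i^{\hat s}<\hat N$, which excludes $\hat N=3$. So (4.2) gives $1-w_i(\hat\alpha)\lesssim i/\hat N\lesssim\log i/\log\hat N\le h_i$.

**Theorem 4.3.** *For every $A\in(0,\infty]$ the following hold on $\Omega_n$.*

*(a) If $0\le\alpha'<\hat\alpha$, then $D(\alpha',\hat\alpha)\le G(\alpha')-G(\hat\alpha)+o(\phi(N_{\alpha'}))\lesssim\phi(N_{\alpha'})$.*

*(b) If $\hat\alpha<\alpha\le A$, then $G(\hat\alpha)-G(\alpha)\le(1+o(1))D(\hat\alpha,\alpha)+o(\phi(\hat N))$.*

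*(c) If $2\hat N\le M\le N^*$, then*
$$
\sum_i(1\wedge M/i)^{s(M)}h_i\big(1-w_i(\hat\alpha)\big)\mu_i^2\lesssim\phi(M),\tag{4.7}
$$
$$
\sum_{i\le M}B_i(\hat\alpha)^2\lesssim\hat s\,v(M).\tag{4.8}
$$

*(d) If $3\le N\le N^*$ and $a=\alpha(N)\le A$, then*
$$
\phi(\hat N)\lesssim\phi(N)+\sum_i(1\wedge\hat N/i)^{1+2p}e_i(N,a).\tag{4.9}
$$
*In particular, $\sum_i(i\wedge N)^{1+2a}\theta_i^2=O(\phi(N))$ implies $\hat N=O(N)$.*

*Proof.* Parts (a) and (b) follow from (4.4), the maximality of $\ell_n(\hat\alpha)$ and Lemma 4.1. In (a), first absorb the term $o(D)$ to obtain $D\lesssim\phi(N_{\alpha'})$, and then substitute this bound in the remainder.

For (c), apply (a) with $\alpha'=\alpha(M)$. We have
$$
2(\hat\alpha-\alpha')\ge s(\hat N)-s(2\hat N)\gtrsim\hat s/\log\hat N,
$$
so the last factor in (4.3) is at least a multiple of $h_i$. By (4.2) the first factor is of the order $(1\wedge M/i)^{s(M)}$. This proves (4.7). Inequality (4.8) follows from (4.6), $\theta_1=0$, and the bound $\theta_i^2\lesssim M^{2p}\mu_i^2/n$ for $i\le M$.

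In (d) we may assume that $\hat N>N$, so that $\hat\alpha<a$. Then (b) and Lemma 4.1 give $\phi(\hat N)\lesssim\phi(N)+D(\hat\alpha,a)$. By (4.3), $\Delta_i\le w_i(\hat\alpha)(1-w_i(a))$. By (4.2), $w_i(\hat\alpha)\lesssim(1\wedge\hat N/i)^{1+2p}$ and $(1-w_i(a))\mu_i^2\asymp e_i(N,a)$. This proves (4.9). The last assertion follows from $e_i(N,a)\le(i\wedge N)^{1+2a}\theta_i^2$ and (4.1). ∎

We turn to Theorem 3.2. Let $\|\theta\|^2\le R$ on $\Theta$. It is clear that (1) implies (2).

**Proof that (3) implies (1).** Abbreviate $\alpha=\hat\alpha$, $N=\hat N$ and $s=\hat s$. If (1) fails, there is a sequence of sample sizes $n\to\infty$, parameters in $\Theta$ and outcomes in $\Omega_n$ along which $\|\hat\theta_\alpha-\theta\|^2/(s\,r(\alpha)^2)\to\infty$. Then $\alpha>0$, and Lemma 4.1 and (4.5) give
$$
\frac{\|B(\alpha)\|^2}{(s+1/\alpha)v(N)}\to\infty.
$$
Since $\|B(\alpha)\|^2\le R$, we have $v(N)\to0$, that is, $N\ll N^*$. Fix a large constant $t\ge1/\varepsilon$, to be specified below. The constants in $\lesssim$ will not depend on $t$. By (4.8) with $M=tN$,
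$$
F:=\frac{T(tN)}{(s+1/\alpha)v(N)}\to\infty.
$$
Note also that $Fv(N)\le R$. We shall contradict (3.1) at the point $tN$.

*Step 1: coordinates below $N$.* If $h_i<1$, then $i^s<N$. If $h_i=1$ and $i\le N$, then $i^{s-2p}\theta_i^2\lesssim h_i(1-w_i(\alpha))\mu_i^2$ by (4.2). Thus (4.7) with $M=2N$ gives
$$
\sum_{i\le N}i^{s-2p}\theta_i^2\lesssim RN+\phi(2N)\lesssim sN.\tag{4.10}
$$

*Step 2: coordinates above $N$.* We claim that, for all $M\ge tN$,
$$
\sum_{i>N}(1\wedge M/i)^{1+2p}\mu_i^2\lesssim F^{1/4}\phi(M).\tag{4.11}
$$
For $i>N$ we have $h_i=1$ and $1-w_i(\alpha)\gtrsim1$. Also $\sum_{i>N^*}\mu_i^2\lesssim RN^*$. Hence (4.7) gives
$$
\sum_{N<i\le M'}\mu_i^2\lesssim\phi(M'\wedge N^*),\qquad2N\le M'\le\infty.\tag{4.12}
$$
This proves the claim for $M>N^*$. For $M\le N^*$ put $Y=F(1+1/\alpha)$. The terms with $i>YM$ contribute at most a multiple of
$$
Y^{-1}nN^{-2p}T(tN)\le sN\le\phi(M).
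$$
For the terms with $i\le YM$ there are two cases.

- If $\alpha>1/8$, then $Y\le9F$. Split the sum at the points $2^jM$. By (4.12) and (4.1), each of the $O(\log F)$ blocks contributes $O(\phi(M))$.
- If $\alpha\le1/8$, then $(1\wedge M/i)^{1+2p}\le Y^{2\alpha}(1\wedge M/i)^{s(M)}$ and $Y^{2\alpha}\le e^2F^{1/4}$. Now apply (4.7).

This proves (4.11).

*Step 3: the contradiction.* Define $a$ by $(tN)^{1+2a+2p}=n/\sqrt F$. Then $a<\alpha(N)\le A$. Moreover, eventually,
$$
(tN)^{-2a}=t^{1+2p}\sqrt F\,v(N)\le t^{1+2p}\sqrt{Rv(N)}\le v(N)^{1/3}=N^{-2\alpha(N)/3},
$$
so that $a\ge\alpha(N)/(3+3\log t)>0$. It follows that $1+a\gtrsim s/(1+\log t)$ and, for fixed $t$, that $a+1/a=O(s+1/\alpha)$.

We have $e_i(tN,a)\le i^{s-2p}\theta_i^2$ for $i\le N$, and $e_i(tN,a)\lesssim\mu_i^2/\sqrt F$ for $i>N$. Therefore (4.10) and (4.11) give
$$
H(tN,a)\lesssim s\big(t^{-1}+F^{-1/4}\big).
$$
If $t$ was chosen large enough, then eventually $H(tN,a)\le\varepsilon(1+a)$. Condition (3.1) now yields $T(tN)=O\big(\sqrt F(s+1/\alpha)v(N)\big)$. Thus $F=O(\sqrt F)$, which contradicts $F\to\infty$.

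**Proof that (2) implies (3).** Suppose that $\Theta$ is not extrapolable. For each $j\ge3$ take $\theta\in\Theta$, $N\ge j$ and $a$ that violate (3.1) with $\varepsilon=1/j$. Since $T(N)\le R$, we have $a\log N\to\infty$ as $j\to\infty$.

Put $n=\lfloor N^{1+2a+2p}\rfloor$, and decrease $a$ to the value $\alpha(N)$ for this $n$. This changes $N^{2a}$ by a factor of at most 2, and $a$ by a factor $1+o(1)$. It does not increase $H(N,a)$. So for large $j$,
$$
T(N)>\frac j3(a+a^{-1})v(N),\qquad\sum_i(1\wedge M/i)^{1+2p}e_i(N,a)\le\frac2j\phi(M)\quad\text{for all }M\ge N.\tag{4.13}
$$
By (4.9), (4.13) and (4.1), there is a constant $K\ge1$ such that $\hat N\le KN$ on $\Omega_n$. Since $N\to\infty$ and $a\log N\to\infty$, we have $\hat\alpha\ge\alpha(KN)\sim a$. Lemma 4.1 and (4.5) then give
$$
\hat s\,r(\hat\alpha)^2+\|W(\hat\alpha)\|^2\lesssim(1+1/a)s(N)v(N)\lesssim(a+a^{-1})v(N).
$$
On the other hand, (4.13) with $M=KN$ gives $T(N)-T(KN)\lesssim s(N)v(N)$. By (4.2),
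$$
\|B(\hat\alpha)\|^2\gtrsim T(KN)\gtrsim j(a+a^{-1})v(N).
$$
Hence, for every fixed $L$ and all large $j$, we have $\theta\notin\tilde C_n(L)$ on $\Omega_n$. Since $n\to\infty$ with $j$, statement (2) fails. ∎

## 5. Proofs of Theorems 3.5 and 3.6

We work on $\Omega_n$. For $\theta\in\Theta_{pt}$ and any integer $m\ge N_0$, condition (3.3) gives
$$
\|B(\hat\alpha)\|^2\le\sum_{i<m}B_i(\hat\alpha)^2+L_0\sum_{m\le i\le\rho m}\theta_i^2.\tag{5.1}
$$

### 5.1. Proof of Theorem 3.5

We may assume that $\hat\alpha>0$. By Lemma 4.1 and (4.5), $\|W(\hat\alpha)\|^2\lesssim\hat s\,r(\hat\alpha)^2$, so it suffices to bound the bias. Take $m=\lceil\hat N\rceil\vee N_0$ and $M=\rho m$, so that $2\hat N\le M\le2\rho N_0\hat N$. By (5.1) and (4.2),
$$
\|B(\hat\alpha)\|^2\lesssim L_0\sum_{i\le M}B_i(\hat\alpha)^2.
$$
If $M\le N^*$, then (4.8) and Lemma 4.1 bound this by a multiple of $L_0(\rho N_0)^{1+2p}\hat s\,r(\hat\alpha)^2$. The constants so far depend only on $C,p,\gamma$.

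If $M>N^*$, then $\hat N\asymp M\asymp N^*$, and hence $\hat\alpha\log n=O(1)$. Use (4.3) with $\alpha'=0$. For $2\le i\le M$ we have $w_i(0)\gtrsim1$ and, by (4.6),
$$
1-i^{-2\hat\alpha}\gtrsim\hat\alpha\log i\gtrsim(\hat\alpha\log n)\big(1-w_i(\hat\alpha)\big).
$$
Theorem 4.3(a) therefore gives
$$
\|B(\hat\alpha)\|^2\lesssim\frac{M^{2p}}n\,\frac{D(0,\hat\alpha)}{\hat\alpha\log n}\lesssim\frac{v(\hat N)}{\hat\alpha\log n}\lesssim\frac{r(\hat\alpha)^2}{\log n}.
$$
In this case $\|B(\hat\alpha)\|\le r(\hat\alpha)$ for large $n$, uniformly in $\theta$ and $A$. ∎

### 5.2. The upper bound in Theorem 3.6

Let $1\ll A_n\ll\log n$. It suffices to show that, along every sequence of parameters in $\Theta_{pt}$ and outcomes in $\Omega_n$,
$$
\limsup\frac{\|\hat\theta_{\hat\alpha}-\theta\|^2}{A_n\,r(\hat\alpha)^2}\le\omega\Lambda.\tag{5.2}
$$
Along a subsequence on which $\hat\alpha$ is bounded, the ratio tends to zero by Section 5.1. So assume that $\hat\alpha\to\infty$. Then $N=\hat N\to\infty$ and $s=\hat s\sim2\hat\alpha$, and $\|W(\hat\alpha)\|^2\ll s\,v(N)$ by (4.5).

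Fix $\eta>0$ and put
$$
m=\lceil(1+\eta)N\rceil,\qquad M=\rho m,\qquad\alpha'=\alpha\big((1+\eta)M\big).
$$
Then $\alpha'\sim\hat\alpha$ and $\delta:=2(\hat\alpha-\alpha')\gtrsim s/\log N$. By (4.2), $w_i(\hat\alpha)\to0$ uniformly in $i\ge m$, and $w_i(\alpha')\to1$ uniformly in $i\le M$. We compare the bias with (4.3) on two ranges.

- For $\sqrt N<i\le M$ we have $i^{-\delta}\to0$ uniformly. Hence $(1-w_i(\hat\alpha))^2\le(1+o(1))\Delta_i$. Moreover $\sigma_i^2\le(1+o(1))M^{2p}/(n\underline\kappa)$.
- For $2\le i\le\sqrt N$ we have $1-w_i(\hat\alpha)\lesssim n^{-1/2}$ and $1-i^{-\delta}\gtrsim1/\log n$. Hence $(1-w_i(\hat\alpha))^2=o(\Delta_i)$ uniformly. Moreover $\sigma_i^2\lesssim M^{2p}/n$.

Together with (5.1), this gives
$$
\|B(\hat\alpha)\|^2\le(1+o(1))L_0\sum_{i\le M}B_i(\hat\alpha)^2\le(1+o(1))\frac{L_0M^{2p}}{n\underline\kappa}D(\alpha',\hat\alpha).
$$
By Theorem 4.3(a) and Lemma 4.1, $D(\alpha',\hat\alpha)\le\big((1+\eta)^2\rho-1+o(1)\big)sN$. The lower bound on the radius in Lemma 4.1 then yields
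$$
\frac{\|B(\hat\alpha)\|^2}{r(\hat\alpha)^2}\le(1+o(1))\,\omega(1+2p)L_0\big((1+\eta)\rho\big)^{2p}\big((1+\eta)^2\rho-1\big)s.
$$
Since $s\le(2+o(1))A_n$ and $\eta$ is arbitrary, (5.2) follows.

### 5.3. The lower bounds in Theorem 3.6

We prove the following statement:
$$
\text{if }a_n\le A_n,\quad1\ll a_n\ll\log n\quad\text{and}\quad\limsup L_n^2/a_n<\Lambda/\omega,\quad\text{then }\pi_n\to0.\tag{5.3}
$$
The lower bound in (2) is the case $a_n=A_n$. Assertion (1) follows by choosing $1\vee L_n^2\ll a_n\ll A_n\wedge\log n$.

*The parameter.* Put $q=1-1/L_0$ and fix $\nu>0$ with $(2/3)^\nu\le q$. We specify $\theta$ through its tail sums $S_m=\sum_{i\ge m}\theta_i^2$ for $m\ge2$, with $S_1=S_2$. In these terms (3.3) reads
$$
S_{\lfloor\rho m\rfloor+1}\le qS_m.\tag{5.4}
$$
Fix $\eta\in(0,1/2)$. Let $k=\lceil N_{a_n}\rceil$, so that $k\to\infty$ and $s(k)\sim2a_n$. Put $m_0=k$, $m_{j+1}=\lfloor\rho m_j\rfloor$ and
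$$
\tau=(1-2\eta)L_0(\rho-1)\rho^{2p}s(k)v(k)/\overline\kappa.
$$
Define
$$
S_m=\frac\tau q\Big(\frac km\Big)^\nu\quad(2\le m\le k),\qquad S_m=\tau q^{j-1}\quad(m_{j-1}<m\le m_j,\ j\ge1).
$$
Inequality (5.4) holds for every $m\ge1$. If $\lfloor\rho m\rfloor<k$, it follows from the choice of $\nu$. If $m\le k\le\lfloor\rho m\rfloor$, its left side is at most $\tau=qS_k$. If $m_{j-1}<m\le m_j$, it follows from $\lfloor\rho m\rfloor\ge m_j$. Thus $\theta\in\Theta_{pt}$.

Beyond $k$, the only nonzero coordinates are $\theta_{m_j}^2=\tau q^{j-1}/L_0$. Uniformly in $j\ge1$,
$$
\mu_{m_j}^2\le(1+o(1))(1-2\eta)(\rho-1)q^{j-1}\phi(k).\tag{5.5}
$$

*The estimated dimension.* We shall use the identity
$$
\sum_i(i\wedge N)^u\theta_i^2=\int_0^Nuy^{u-1}T(y)\,dy,\qquad u>0.\tag{5.6}
$$
Let $N=(1+\eta)k$ and $a=\alpha(N)$. Then $a\le a_n$ and $a\sim a_n$. Since $T(y)\le(\tau/q)(k/y)^\nu$ for $y<k$, identity (5.6) at $k$ gives
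$$
\sum_{i\le k}i^{1+2a}\theta_i^2\lesssim\tau k^{1+2a}=\tau nk^{-2p}(1+\eta)^{-s(N)}\ll\phi(k).\tag{5.7}
$$
Also $N^{1+2a}T(k)=O(\phi(k))$. Hence $\hat N=O(k)$ by Theorem 4.3(d).

We claim that $\limsup\hat N/k\le1+\eta$, uniformly on $\Omega_n$. Otherwise $\hat N/k\to t\in(1+\eta,\infty)$ along a subsequence of outcomes. Let $J$ be the number of $j\ge1$ with $\rho^j\le t$. By (4.2), $w_{m_j}(\hat\alpha)\to0$ uniformly in $j>J$. In $D(\hat\alpha,a)$ we use $\Delta_i\mu_i^2\le i^{1+2a}\theta_i^2$ for $i\le k$, and $\Delta_i\le w_i(\hat\alpha)$ for $i>k$. By (5.5) and (5.7),
$$
D(\hat\alpha,a)\le\big((1-2\eta)(\rho-1)J+o(1)\big)\phi(k).
$$
Theorem 4.3(b) and Lemma 4.1 now give
$$
t-1-\eta\le(1-2\eta)(\rho-1)J.
$$
This is false if $J=0$. If $J\ge1$, then $t-1\ge\rho^J-1\ge J(\rho-1)$, so the inequality implies $2J(\rho-1)\le1$. This is false as well, and the claim follows.

*Failure of coverage.* Since $1+\eta<\rho$, the claim implies that $w_i(\hat\alpha)\to0$ uniformly in $i\ge m_1$. Thus $\|B(\hat\alpha)\|^2\ge(1-o(1))\tau$, while $\|W(\hat\alpha)\|^2\ll\tau$ by (4.5). By Lemma 4.1,
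$$
r(\hat\alpha)^2\le r\big(\alpha((1+2\eta)k)\big)^2\le(1+o(1))\frac{(1+2\eta)^{1+2p}v(k)}{(1+2p)\underline\kappa}.
$$
Therefore, on $\Omega_n$,
$$
\frac{\|\hat\theta_{\hat\alpha}-\theta\|^2}{r(\hat\alpha)^2}\ge(1-o(1))\frac{1-2\eta}{(1+2\eta)^{1+2p}}\,\frac\Lambda\omega\,a_n.
$$
For small $\eta$ the right side eventually exceeds $L_n^2$. This proves (5.3). ∎

## 6. Proof of Theorem 3.7

**Proof of (1).** If $\theta=0$, the bias vanishes. By (4.5) and Lemma 4.1, $\|W(\hat\alpha)\|^2\lesssim(A_n\wedge\sqrt{\log n})\,r(\hat\alpha)^2$ on $\Omega_n$, which gives the assertion.

Otherwise fix $j\ge2$ with $\theta_j\ne0$, and put $x=\sqrt{\log n}$. By Section 5.1 it suffices to show that eventually $\hat\alpha\le x$ on $\Omega_n$. If $\hat\alpha>x$, then $\hat N\le e^{x/2}$ and $h_j\gtrsim x^{-2}$. With a constant depending on $\theta$, we also have
$$
\big(1-w_j(\hat\alpha)\big)\mu_j^2=\frac{\theta_j^2}{\sigma_j^2+j^{-1-2\hat\alpha}}\gtrsim4^x.
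$$
Inequality (4.7) with $M=2\hat N\vee j$ then gives $4^xx^{-2}\lesssim x^2e^{x/2}$. This is false for large $n$.

**Proof of (2).** Choose $a_n$ with $1\vee L_n^2\ll a_n\ll A_n\wedge\sqrt{\log n}$. Then $(\log N_{a_n})/a_n\to\infty$. Let $\nu$ be as in Section 5.3, and put $c_0=M_0=1$. Recursively choose $n_j>n_{j-1}$ so large that, for $n=n_j$, $a=a_n$ and $N=N_a$,
$$
M_{j-1}^{1+2a}\le N\qquad\text{and}\qquad c_j:=aN^{\nu-2a}\le c_{j-1}.
$$
Then put $M_j=\lceil jN\rceil$. Define $\theta$ by $S_m=c_jm^{-\nu}$ for $M_{j-1}<m\le M_j$. Since the $c_j$ are nonincreasing, (5.4) holds and $\theta\in\Theta_{pt}$.

Let $n=n_j$ with $j$ large. We have $T(y)\le1$ for all $y$, and $T(y)\le c_jy^{-\nu}$ for $y\ge M_{j-1}$. By (5.6),
$$
\sum_i(i\wedge N)^{1+2a}\theta_i^2\le M_{j-1}^{1+2a}+2c_jN^{1+2a-\nu}\le(1+2a)N\le\phi(N).
$$
By Theorem 4.3(d), $\hat N\le KN$ on $\Omega_n$, for a constant $K\ge1$. Lemma 4.1 and (4.5) give $r(\hat\alpha)^2+\|W(\hat\alpha)\|^2\lesssim v(N)$. For $j\ge K+1$, however,
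$$
\|B(\hat\alpha)\|^2\gtrsim T(KN)\gtrsim c_jN^{-\nu}=a\,v(N).
$$
Since $a_n\gg1\vee L_n^2$, the coverage tends to zero along $(n_j)$. ∎

## 7. Proofs of Propositions 3.3 and 3.8

### 7.1. Proof of Proposition 3.3

We have $H(N,a)\ge N^{-1}\sum_{i\le N}i^{1+2a}\theta_i^2$. Hence (3.2) implies (3.1) for sufficiently small $\varepsilon\le1/(1+A)$.

Conversely, suppose that (3.2) fails for all $L_1,N_1$. Then there is a sequence of $\theta\in\Theta$, $N\to\infty$ and $a_0\in[0,A]$ with
$$
\sum_{i\le N}i^{1+2a_0}\theta_i^2\le N,\qquad N^{2a_0}T(N)\to\infty.
$$
Fix $t>1\vee R^2$, put $N'=N/t$, and define $a$ by $(N')^{2a}T(N)=\sqrt t$. Then $(a_0-a)\log N\to\infty$. Moreover $a>\beta$, because $T(N)\le RN^{-2\beta}$. Splitting the sum at $N^{1/(2+4A)}$, we find
$$
\sum_{i\le N}e_i(N',a)\le\sum_{i\le N}i^{1+2a}\theta_i^2\le R\sqrt N+N^{1-(a_0-a)/(1+2A)}\ll N.
$$
The terms with $i>N$ contribute to $H(N',a)$ at most
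$$
\sup_{M\ge N'}\frac{\log M}{M\log N'}\Big(1\wedge\frac MN\Big)(N')^{1+2a}T(N)=\frac{\log N}{\log N'}\,t^{-1/2}.
$$
Thus $H(N',a)\le t^{-1/2}+o(1)$. At the same time $T(N')\ge\sqrt t\,(N')^{-2a}$ and $a+1/a\le A+1/\beta$. For any given $\varepsilon$, this violates (3.1) if $t$ is large enough. ∎

### 7.2. Proof of Proposition 3.8

Constants in this proof do not depend on $R$. On both classes, $T(y)\lesssim Ry^{-2\beta}$ for all $y>0$. Put $N=(Rn)^{1/(1+2\beta+2p)}$ and $a=\alpha(N)$, so that $a\to\beta<A$. By (5.6), for large $n$,
$$
\sum_i(i\wedge N)^{1+2a}\theta_i^2\lesssim RN^{1+2a-2\beta}=N.
$$
By Theorem 4.3(d), $\hat N\lesssim N$ on $\Omega_n$, and hence eventually $\hat\alpha\ge\beta/2$. Lemma 4.1 gives $\hat s\,r(\hat\alpha)^2\lesssim s(N)v(N)\lesssim v(N)$, which is the asserted bound. ∎

## 8. Proofs of the technical lemmas

### 8.1. Proof of Lemma 4.1

Write $s=s(N)$, and first let $\alpha\le\alpha(3)$. We have $|g(\lambda)-\log_+\lambda|\le1\wedge\lambda^2$ and $\sum_i(1\wedge\lambda_i^2)\lesssim N$. Furthermore, $\log_+\lambda_i$ differs from $s\log_+(N/i)$ by at most $2\log C$, and both vanish for $i\ge C^2N$. Hence
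$$
G(\alpha)=s\sum_{i\le N}\log(N/i)+O(N).
$$
The sum is at most $N$, and is asymptotic to $N$ as $N\to\infty$. This gives $G(\alpha)\lesssim\phi(N)$, and $G(\alpha)\sim\phi(N)$ if $s,N\to\infty$. The lower bound follows because each term with $i\le N/2$ is at least $g(C^{-2}2^s)\gtrsim s$. For $\alpha>\alpha(3)$, use $\log n\lesssim g(n\kappa_1^2)\le G(\alpha)\le G(\alpha(3))$.

The number $r(\alpha)^2$ is the $(1-\gamma)$-quantile of $Q=\sum_i\sigma_i^2w_iZ_i^2$, and so is nonincreasing in $\alpha$. Let $V=EQ$. From $Ee^{-uQ}\le(2uV)^{-1/2}$, applied with $u=1/(2cV)$, we get $P(Q\le cV)\le\sqrt{ec}$. Together with Markov's inequality, this shows that $r(\alpha)^2\asymp V$. Now
$$
V=\sum_{i\le N}\sigma_i^2w_i+\sum_{i>N}(1-w_i)i^{-1-2\alpha}.
$$
The first sum is of the order $v(N)$ by (4.2); if $N=3$, use the term $i=1$ for the lower bound. The second sum is at most $(1+1/\alpha)v(N)$. If $\alpha\le1$, it is also at least a multiple of $v(N)/\alpha$. This gives the order of $r(\alpha)^2$.

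Finally, let $1\ll\alpha\ll\log n$ and fix $\eta\in(0,1)$. Then $w_i\to1$ uniformly in $i\le(1-\eta)N$. The terms of $V$ with $i>(1+\eta)N$ sum to $o(v(N))$, and those with $|i-N|\le\eta N$ sum to $O(\eta v(N))$. Hence $V\sim\sum_{i\le N}\sigma_i^2$. Since $\operatorname{var}Q\le2V\max_i\sigma_i^2w_i\lesssim v(N)^2/N$, Chebyshev's inequality gives $r(\alpha)^2\sim V$. The last assertion follows from the definitions of $\underline\kappa$ and $\overline\kappa$. ∎

### 8.2. Proof of Lemma 4.2

Put $\xi_i=2\mu_iZ_i+Z_i^2-1$. Then
$$
2\ell_n(\alpha)=\sum_iw_i(\alpha)\mu_i^2-G(\alpha)+\sum_iw_i(\alpha)\xi_i.\tag{8.1}
$$
These series converge uniformly on $[0,\infty]$, almost surely, so that $\ell_n$ is continuous. For the last series, write $w_i(\alpha)=\lambda_i(0)i^{-2\alpha}+O(\lambda_i(0)^2)$ and apply Abel's test to the almost surely convergent series $\sum_i\lambda_i(0)\xi_i$.

*The event.* Identify the index $i$ with the point $(\log i,\log\kappa_i^2)$ in the plane. For $u>0$, the set $\{i:\lambda_i(\alpha)>u\}$ is then cut out by a half-plane. Half-planes have Vapnik–Chervonenkis dimension 3, so by the lemma of Sauer (1972) they cut out at most $(b+1)^3$ subsets of $\{1,\ldots,b\}$. Let $\mathcal I_b$ be the family of differences of two such subsets. It contains $\{1,\ldots,b\}$ and has at most $(b+1)^6$ members.

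Put $x=\sqrt{\log n}$ and $y_b=x+9\log(b+1)$. Let $\Omega_n$ be the event that the series in (8.1) converge and that, for all $b\ge1$ and $I\in\mathcal I_b$,
$$
\Big|\sum_{i\in I}\mu_iZ_i\Big|\le\Big(2y_b\sum_{i\in I}\mu_i^2\Big)^{1/2},\qquad\Big|\sum_{i\in I}(Z_i^2-1)\Big|\le2\sqrt{by_b}+2y_b.
$$
Lemma 1 of Laurent and Massart (2000) gives $P(|\chi^2_d-d|>2\sqrt{dy}+2y)\le2e^{-y}$. Together with the Gaussian tail bound, this yields
$$
P(\Omega_n^c)\le4e^{-x}\sum_{b\ge1}(b+1)^{-3}\le e^{-x}.
$$
Since $y_b\lesssim xb^{1/3}$, on $\Omega_n$ we have
$$
\Big|\sum_{i\in I}\xi_i\Big|\lesssim x^{-1/2}\sum_{i\in I}\mu_i^2+x^{3/2}b^{2/3},\qquad I\in\mathcal I_b.\tag{8.2}
$$

*Proof of (4.4).* By (8.1), the left side of (4.4) equals $|\sum_i\Delta_i\xi_i|$. Fix an outcome in $\Omega_n$, and let $U$ be an auxiliary random variable with distribution function $u/(1+u)$ on $(0,\infty)$. The random set
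$$
I(U)=\{i:\lambda_i(\alpha)\le U<\lambda_i(\alpha')\}
$$
contains $i$ with probability $\Delta_i$. Its elements are at most $b(U)=\lfloor N_{\alpha'}(1\vee C^2/U)\rfloor$. Moreover $E\,b(U)^{2/3}\lesssim N_{\alpha'}^{2/3}$, because $EU^{-2/3}<\infty$.

For an integer $m$, the set $I(U)\cap[1,m]$ belongs to $\mathcal I_{b(U)\wedge m}$. Apply (8.2) to it, take the expectation over $U$, and let $m\to\infty$. This gives
$$
\Big|\sum_i\Delta_i\xi_i\Big|\lesssim x^{-1/2}D(\alpha',\alpha)+x^{3/2}N_{\alpha'}^{2/3}.
$$
Since $\phi(N)=x^2N/\log N\gtrsim x^2N^{2/3}$, inequality (4.4) follows.

*Proof of (4.5).* Let $N=N_\alpha$. By (4.2), $\sigma_i^2w_i(\alpha)^2\lesssim(N^{2p}/n)(1\wedge N/i)^2$. On $\Omega_n$ we have $\sum_{i\le b}Z_i^2\lesssim b+x$ for all $b$. Summing over dyadic blocks gives
$$
\|W(\alpha)\|^2\lesssim(N+x)N^{2p}/n=(1+x/N)v(N).
$$
Finally, $x/N\le s(N)/x$, because $Ns(N)\ge\log n$. ∎

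## 9. Concluding remarks

Theorem 3.2 describes what this particular empirical Bayes method covers. It does not rule out that another adaptive method covers a parameter that is not extrapolable.

We have found the leading constant of the optimal inflation only when $1\ll A_n\ll\log n$ and $i^p\kappa_i$ converges. For fixed $A$ the shrinkage weights do not approach an indicator, and for $A_n\gtrsim\log n$ the effective dimension can remain bounded. In these two cases we obtain the order in $n$, but not the constant.

We have not treated hierarchical Bayes credible sets. Lemma 4.2 controls the entire marginal likelihood, and may be a useful starting point for them.
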